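# Time-Tagging the Maximum Number of Single-Photon Detectors with the Quantum Instrumentation Control Kit System

Claude

*Autonomous unpublished manuscript*

**Abstract**—We determine how many single-photon detectors an RFSoC board can time-tag when every firing pattern, including exact coincidences, must be resolved. For $Q$ converters of sample rate $f_s$, a linear alias-free front end and detector dead time $D$, the maximum is exactly $Q(\lceil f_sD/2\rceil-1)$. At 2.5 Gsps and 50 ns this is 62 detectors per input. The Quantum Instrumentation Control Kit (QICK) entangled-pair demonstrator read one detector per input, and we prove that no alias-free linear demultiplexer can read more than 31. Our construction recovers arrival times, pulse heights and detector labels with an error proportional to the converter error, but it needs a large dynamic range. For a converter with a 57 dB signal-to-noise ratio, we also give a closed-form online tagger with eight detectors per input and a noise-limited cross-channel error below 1.1 ps. All results are theoretical.

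**Index Terms**—quantum network, photon pair, FPGA, control electronics, time tagging, multiplexing

## I. Introduction

A quantum network node must record which of its detectors fired, and when. The number of detectors grows with the number of users and wavelength channels, and the cost of the timing electronics grows with it. Coincident detections carry the entanglement signal, so the readout cannot discard them as pile-up.

Field programmable gate arrays (FPGAs) with integrated converters (RFSoCs) reduce this cost. Xie et al. [1] used the QICK system [2] both to drive an entangled photon-pair source and to read its superconducting nanowire detectors (SNSPDs). They measured a cross-channel resolution of 3.2 ps and estimated a fifteenfold saving over commercial instruments. Each detector occupied its own analog-to-digital converter (ADC), which limits a board to 16 detectors, and the pulses were timed offline.

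Several methods let detectors share a line. Row-column wiring [3] does so at the price of ambiguous coincidences. Frequency multiplexing has placed 16 SNSPDs on one line with 59 ps jitter [4], and it has been used to recover coincident pulses from radiation detectors [5]. In sampling theory, a single pulse train can be recovered from two samples per pulse, its rate of innovation [6], [7]. For a sum of trains whose labels are also wanted, Li and Chi [8] treat two trains with random pulse shapes and need logarithmic or larger oversampling. Chrétien and Tyagi [9] remove the trains one at a time using the tails of their spectra. We know of no earlier result that gives the exact number of detectors a converter can serve.

In this paper we find that number. Two samples per detector per dead time are enough, whereas separating the detectors by linear filtering needs about four. A topological argument shows that the count cannot be raised, even when all pulse heights are known. We then give a less dense design with explicit error bounds at a realistic noise level.

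## II. QICK for Many-Detector Nodes

The ZCU216 board used in [1] has $Q=16$ ADCs with $f_s=2.5$ Gsps. For numerical examples we take a dead time $D=50$ ns. We write
$$L=f_sD>2,\qquad n=\lceil L/2\rceil ,$$
so that $L=125$ and $n=63$ in the examples.

Each detector produces a *stream* $X$. This is a finite or infinite set of events $(t,\alpha)$, with times at least $D$ apart and heights $\alpha\in[\kappa,1]$. The constant $0<\kappa\le1$ is fixed, and $\kappa=1$ describes identical pulses from a discriminator. No relation is assumed between the streams $X_1,\dots,X_N$ of different detectors.

A linear *front end* delivers to ADC $q$ the voltage
$$y_q(x)=\sum_{j=1}^N\ \sum_{(t,\alpha)\in X_j}\alpha\,h_{qj}(x-t),\tag{1}$$
which is sampled at the times $k/f_s$, $k\in\mathbb Z$. The responses $h_{qj}$ include the detector pulse shape. They are real, continuous and $O(|t|^{-2})$, with Fourier transforms $H_{qj}$. Any detector may be wired to any set of ADCs.

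We use three definitions.

- The front end *resolves* the detectors if the noiseless samples determine all $N$ streams.
- It is *alias-free* if, for each $q$, all the $H_{qj}$ vanish outside one Nyquist zone $(z_q-1)f_s/2\le|f|\le z_qf_s/2$.
- It is *linearly separable* if there are integrable filters $v_{jq}$ such that $\sum_qv_{jq}*y_q$ depends only on $X_j$ and determines $X_j$. Frequency multiplexing is the standard example. Arbitrary nonlinear processing is allowed after the separation.

To measure errors, let $\Delta(X,X')$ be the smaller of $1/4$ and the Hausdorff distance between the sets of points $(t/D,\alpha)$ in the maximum norm. If $\Delta<1/4$, the events of $X$ and $X'$ pair off one to one, and partners differ by at most $D\Delta$ in time and $\Delta$ in height.

## III. Readout Setup

We describe the front end of one ADC in units where $D=1$. Split the $N$ detectors into $\lceil N/G\rceil$ groups of size at most $G$, and put
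$$S=N+\lceil N/G\rceil-1 .$$
Suppose $S<L/2$, and choose $0<\varepsilon\le1/4$ with
$$(1+4\varepsilon)S\le L/2.\tag{2}$$
Let $a=1+4\varepsilon$ and $b=1+2\varepsilon$. The first Nyquist zone then contains the $S$ *slots* $[ma,(m+1)a]$, $0\le m<S$. They are assigned as follows.

- Each group receives a *shared band* of two adjacent slots. Its *core* is $[\nu-b,\nu+b]$, where $\nu$ is the center of the band. The first group uses slot 0 together with its mirror image, so it has $\nu=0$ and spends only one slot.
- Every member of a group except the last receives a *private band* of one slot. Its core is $[\nu-b/2,\nu+b/2]$, where the center satisfies $\nu>3/2$.

This uses exactly $S$ slots. Each band has a real, even, smooth filter that equals 1 on the core and its mirror image and is supported in the interior of the band and its mirror image. All these filters are made from translates of two fixed shapes. The $j$th member of a group has the response
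$$H_j=(\text{its private filter, if any})+\rho^{\,j-1}(\text{the shared filter}),\tag{3}$$
where $\rho\le1/2$ is chosen in Section IV-B.

A private band measures times and heights precisely, but it can confuse times that differ by a carrier cycle. The shared band removes this ambiguity for one detector after another, from the strongest to the weakest. The use of graded amplitudes comes from superposition coding [10], and the removal of one train at a time resembles [9].

The responses decay faster than any power of time. They can therefore be delayed and truncated to make them causal, with the truncation counted as converter error.

## IV. Results

We first give the detector count, then the stability estimate that shows it is attained, and finally the timing error of a fully explicit readout.

### A. Detector Count

**Theorem 1.**

(a) *For every $\kappa$, the largest number of detectors resolved by an alias-free front end is $Q(n-1)$.*

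(b) *A linearly separable alias-free front end has $N\le Qn/2$.*

(c) *If $\kappa<1$, every resolving front end, alias-free or not, has $N\le QL/2$.*

We use Dold's form of the Borsuk–Ulam theorem [11]: if a nontrivial finite group acts freely on the spheres $\mathbb S^k$ and $\mathbb S^l$, and there is a continuous equivariant map $\mathbb S^k\to\mathbb S^l$, then $k\le l$.

*Proof.* (a) That $Q(n-1)$ is attained follows from Theorem 2 below, applied to each ADC with $N=G=n-1$ and $\eta=0$. Indeed, in that case $S=n-1<L/2$.

For the upper bound, put $p=2n/f_s\ge D$ and let detector $j$ fire with unit height at the times $t_j+p\mathbb Z$. The Fourier coefficient of $y_q$ at frequency $m/p$ is
$$p^{-1}\sum_jH_{qj}(m/p)\,e^{-2\pi imt_j/p}.$$
The coefficient with $m=0$ does not depend on the $t_j$. By continuity, $H_{qj}$ vanishes at every nonzero edge of its zone. Since $y_q$ is real, its dependence on the $t_j$ is carried by the $n-1$ harmonics with $(z_q-1)n<m<z_qn$.

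For a unit vector $\zeta\in\mathbb C^N$, write $\zeta_j=r_je^{i\beta_j}$. Compare the firing times $t_j=-p\beta_j/2\pi$ with $t_j'=-p(\beta_j+r_j)/2\pi$. Their coefficients differ by $F_{qm}(\zeta)/p$, where
$$F_{qm}(\zeta)=\sum_jH_{qj}(m/p)\,e^{im\beta_j}\,(e^{imr_j}-1).$$
This function is continuous, including where some $r_j=0$. It satisfies $F_{qm}(e^{i\gamma}\zeta)=e^{im\gamma}F_{qm}(\zeta)$.

Some $r_j$ lies in $(0,1]$, so the two firing patterns differ. If the front end resolves them, then $F(\zeta)\ne0$. Hence $F/\|F\|$ maps $\mathbb S^{2N-1}$ to $\mathbb S^{2Q(n-1)-1}$. Take a prime $P$ larger than every $m$ that occurs. The rotations with $\gamma\in2\pi\mathbb Z/P$ act freely on both spheres, so Dold's theorem gives $N\le Q(n-1)$.

(b) Keep the same periodic streams, and let $V$ be the matrix of Fourier transforms of the $v_{jq}$. At each harmonic $m\ge1$ the matrix $VH$ is diagonal. Its rank is at most the number of ADCs whose zone contains that harmonic in its interior. The $N$ separated outputs therefore contain at most $Q(n-1)$ harmonics in total.

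An output with no harmonic cannot determine its stream. Neither can an output whose only harmonic is some $m\ge2$, because a shift by $p/m$ leaves it unchanged. So every output needs two harmonics, except for at most $Q$ outputs that contain $m=1$. Thus $2N-Q\le Q(n-1)$.

(c) Fix an integer $r\ge1$ and a period of $P=\lfloor rL\rfloor+1$ samples, which is longer than $rD$. Periodic patterns with $r$ events per detector per period include a family parametrized by an open subset of $\mathbb R^{2Nr}$. Sampling maps this family continuously and injectively into $\mathbb R^{QP}$. Invariance of domain gives $2Nr\le QP$. Divide by $r$ and let $r\to\infty$. ∎

### B. Stable Recovery

In this subsection $D=1$ and $\langle t\rangle=1+|t|$. The letter $C$ denotes constants that depend only on $\varepsilon$ and $\kappa$.

**Theorem 2.** *Assume (2). The front end (3), with a suitable $\rho$ and an overall gain, keeps $|y|\le A$ for all firing patterns, where $A$ is the full scale of the ADC. If the samples of two patterns $(X_j)$ and $(X_j')$ all differ by at most $\eta$, then*
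$$\max_j\Delta(X_j,X_j')\le N\,(CL^4)^G\,\eta/A .\tag{4}$$

Thus, if the converter error is at most $\eta/2$, any pattern that fits the data to within $\eta/2$ obeys (4). The bound does not depend on the length of the run or on how closely different detectors fire.

The proof uses three families of test functions. All come from Ingham's inequality [12], in the form of [13, Cor. 2]: if the points of $T\subset\mathbb R$ are at least 1 apart and $\Lambda$ is an interval, then every finite sum satisfies
$$\int_\Lambda\Big|\sum_{t\in T}c_te^{2\pi itf}\Big|^2df\ \ge\ (|\Lambda|-1)\sum_{t\in T}|c_t|^2.\tag{5}$$
Below, $T$ and $T'$ are such separated sets, $s\in T$, and $\operatorname{sinc}x=\sin(\pi x)/\pi x$. The first two lemmas are standard in nonharmonic Fourier analysis, and we include their proofs for the uniform bounds.

**Lemma 1.** *There is a function $\psi_s$ with spectrum in $[-b/2,b/2]$ that equals 1 at $s$ and vanishes on $T\setminus\{s\}$. It satisfies $|\psi_s^{(k)}(t)|\le C\langle t-s\rangle^{-4}$ for $k\le2$.*

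*Proof.* Let $\Lambda$ be centered at 0 with length $1+\varepsilon$. By (5), $e^{2\pi isf}$ lies at distance at least $\sqrt\varepsilon$ in $L^2(\Lambda)$ from the span of the other exponentials. So there is an $F$ with $\|F\|_2\le\varepsilon^{-1/2}$ such that $u(t)=\int_\Lambda F(f)e^{2\pi itf}df$ equals 1 at $s$ and vanishes on the rest of $T$. By Cauchy–Schwarz, $u$, $u'$ and $u''$ are bounded by $C$. Take $\psi_s(t)=u(t)\operatorname{sinc}^4(\varepsilon(t-s)/4)$. ∎

**Lemma 2.** *Suppose $\operatorname{dist}(s,T')\ge d$, where $0<d\le1$. There is a function $\varphi$ with spectrum in $[-b,b]$ that equals 1 at $s$ and vanishes on the rest of $T\cup T'$. It satisfies $|\varphi|+|\varphi'|\le(C/d)\langle t-s\rangle^{-4}$.*

*Proof.* Let $\tilde\psi_r$ be the functions of Lemma 1 for $T'$, and set
$$\varphi(t)=\psi_s(t)\Big[1-\sum_{r\in T'}\frac{t-s}{r-s}\,\tilde\psi_r(t)\Big].$$
The bracket equals 1 at $s$ and 0 on $T'$. Since $|t-s|/|r-s|\le\langle t-r\rangle/d$, the bracket and its derivative are bounded by $C/d$. Each term of $\varphi$ has spectrum in $[-b,b]$, and the series converges in $L^1$. ∎

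The third lemma shows that one private slot fixes both a value and a derivative at every event. For interpolation on several bands in general, see [14].

**Lemma 3.** *Let $3/2\le\nu\le L/2$. There are functions $\theta_0,\theta_1$ with spectrum in $\pm\nu+[-b/2,b/2]$ that have double zeros on $T\setminus\{s\}$ and satisfy*
$$\theta_0(s)=\theta_1'(s)=1,\qquad\theta_0'(s)=\theta_1(s)=0 .$$
*Both obey $|\theta^{(k)}(t)|\le CL^{k+1}\langle t-s\rangle^{-3}$ for $k\le2$.*

*Proof.* Consider the $L^2$ functions with spectrum in $[-\nu,\nu]$, with inner product $(u,v)=2\nu\int u\bar v$. The reproducing kernels $K_x(t)=\operatorname{sinc}(2\nu(t-x))$ have norm 1. Let $\Pi$ be the projection onto the orthogonal complement of $\{K_r:r\in T\setminus\{s\}\}$, and put
$$R(t,x)=(\Pi K_x)(t)=(\Pi K_x,K_t).$$
Then $R(r,x)=0$ for $r\in T\setminus\{s\}$, and $|\partial_t^k\partial_x^lR|\le(2\pi\nu)^{k+l}$. By (5),
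$$R(s,s)=\|\Pi K_s\|^2\ge1-\frac1{2\nu}\ge\frac23 .$$

Define $\Phi_x(t)=\psi_s(t)\,(t-x)\,R(t,x)$. It has double zeros on $T\setminus\{s\}$, because $\psi_s$ and $R$ both vanish there.

To find its spectrum, note that $\Pi K_x$ is a uniform limit of finite combinations of $K_x$ and the $K_r$. For each of these kernels,
$$\psi_s(t)(t-x)K_r(t)=\Big[\psi_s(t)\frac{t-x}{t-r}\Big]\frac{\sin2\pi\nu(t-r)}{2\pi\nu}.$$
The bracket has no pole, since either $r=x$ or $\psi_s(r)=0$. By the Paley–Wiener theorem its spectrum lies in $[-b/2,b/2]$, so the product has the required spectrum. Since $(t-x)\psi_s$ is integrable, passing to limits in $L^1$ gives the same for $\Phi_x$ and $\partial_x\Phi_x$.

Finally, set
$$\theta_1=\frac{\Phi_s}{R(s,s)},\qquad\vartheta=-\frac{\partial_x\Phi_x|_{x=s}}{R(s,s)},\qquad\theta_0=\vartheta-\vartheta'(s)\,\theta_1 .$$
Then $\theta_1(s)=0$ and $\theta_1'(s)=\vartheta(s)=1$, which gives the stated values. The bounds on $R$ and $\psi_s$ give
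$$|\theta_1^{(k)}|\le CL^k\langle t-s\rangle^{-3},\qquad|\vartheta^{(k)}|\le CL^{k+1}\langle t-s\rangle^{-3}.$$
In particular $|\vartheta'(s)|=|\psi_s'(s)+(\partial_tR-\partial_xR)(s,s)/R(s,s)|\le CL$, and the bound on $\theta_0$ follows. ∎

*Proof of Theorem 2.* With the filters (3) and unit gain, $|y|\le CN$. It therefore suffices to prove $\Delta\le(CL^4)^G\eta$ at unit gain and then rescale. We treat one group, with members $j=1,\dots,J$, where $J\le G$. Write $\Delta_j=\Delta(X_j,X_j')$ and
$$\mu_j(\varphi)=\sum_{(t,\alpha)\in X_j}\alpha\varphi(t)-\sum_{(t,\alpha)\in X_j'}\alpha\varphi(t).$$

*Step 1: testing the samples.* Suppose $\varphi$ has spectrum in the core of a band and its mirror image, and $|\varphi|\le B\langle t-s\rangle^{-3}$. The spectrum of $(y-y')\varphi$ lies inside $(-L,L)$, so Poisson summation gives
$$\Big|\int(y-y')\varphi\Big|=\frac1L\Big|\sum_k\big((y-y')\varphi\big)(k/L)\Big|\le CB\eta.\tag{6}$$
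By (3), the integral equals $\mu_j(\varphi)$ in the private band of detector $j$. In the shared band it equals $\sum_k\rho^{k-1}\mu_k(\varphi)$.

*Step 2: the private band.* Let $j<J$ and suppose $\Delta_j<1/4$. Take an event $(s,\alpha)\in X_j$ with partner $(s',\alpha')$, and apply Lemma 3 to the times of $X_j$. Taylor expansion at every event of $X_j$ gives
$$-\mu_j(\theta_0)=\alpha'-\alpha+O(L^3\Delta_j^2),\qquad-\mu_j(\theta_1)=\alpha'(s'-s)+O(L^3\Delta_j^2).$$
Use (6) and $\alpha'\ge\kappa$, and take the supremum over events. This gives $\Delta_j\le C_1(L\eta+L^3\Delta_j^2)$ for a constant $C_1\ge1$. Hence
$$\Delta_j\le\frac1{2C_1L^3}\quad\Longrightarrow\quad\Delta_j\le2C_1L\eta.\tag{7}$$

*Step 3: the shared band.* Suppose $\varphi$ has spectrum in the shared core, with $|\varphi|+|\varphi'|/L\le B\langle t-s\rangle^{-3}$. For every $k$ we have $|\mu_k(\varphi)|\le CB$. Pairing the events also gives $|\mu_k(\varphi)|\le CBL\Delta_k$, and this remains true when $\Delta_k=1/4$. Use the second bound for $k<j$ and the first for $k>j$. Then (6) yields
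$$|\mu_j(\varphi)|\le CBE_j,\qquad E_j=\rho^{1-j}\Big(\eta+L\sum_{k<j}\rho^{k-1}\Delta_k\Big)+\rho\,\mathbf 1_{j<J}.\tag{8}$$

Define $\tau_j$ in the same way as $\Delta_j$, but using times only. If $0<d<\tau_j$, one of the two streams has an event at a time $s$ that is at least $d$ away from all events of the other. Apply (8) to the function of Lemma 2 multiplied by $e^{2\pi i\nu(t-s)}$, where $\nu$ is the center of the shared band. This gives $\kappa\le CE_j/d$, and so $\tau_j\le CE_j$.

If $\tau_j<1/4$, the events pair off. For $\varphi=\psi_se^{2\pi i\nu(t-s)}$ we then have $\mu_j(\varphi)=\alpha-\alpha'+O(L\tau_j)$, so (8) bounds the difference in heights. If $\tau_j=1/4$, then $\Delta_j=\tau_j$. In both cases
$$\Delta_j\le C_2LE_j,\tag{9}$$
with $C_2\ge1$. Neither $C_1$ nor $C_2$ depends on $\rho$.

*Step 4: induction.* Choose $\rho=1/(4C_1C_2L^4)$. We claim that $\Delta_j\le\rho^{-G}\eta$ for all $j$. This is trivial if $\eta\ge\rho^G$, so assume $\eta<\rho^G$.

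Suppose that $\Delta_k\le2C_1L\eta$ for all $k<j$. Then (9) gives
$$\Delta_j\le5C_1C_2L^3\rho^{1-j}\eta+C_2L\rho\,\mathbf 1_{j<J}\ \le\ \rho^{-j}\eta+C_2L\rho\,\mathbf 1_{j<J}.$$
If $j<J$, then $\rho^{-j}\eta\le\rho$, so $\Delta_j\le2C_2L\rho=1/(2C_1L^3)$. Now (7) gives $\Delta_j\le2C_1L\eta\le\rho^{-G}\eta$, which continues the induction. If $j=J$, the display gives $\Delta_J\le\rho^{-G}\eta$ directly. ∎

The parameter $G$ trades detector count against dynamic range. With $G=1$ the scheme is frequency multiplexing, and it attains the bound of Theorem 1(b) for one ADC. Larger groups carry about $\frac{G}{G+1}\cdot\frac L2$ detectors, at a cost of $O(G\log L)$ converter bits for fixed $\varepsilon$.

Recovery also needs only a finite window of samples. Let $\delta$ be the right side of (4), and fix $\delta'$ with $\delta<\delta'<1/4$. Agreement within $\eta$ on a long enough window around an event forces that event to have a partner within $\delta'$. Otherwise, take counterexamples with growing windows and shift each by a whole number of samples to keep the event near time 0. A locally convergent subsequence then has limit patterns that violate (4).

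### C. Signal Readout

The constants in (4) are too large for a present-day converter. We therefore analyze a design with $f_s=2.5$ Gsps, $D=50$ ns, $\kappa=1$ and eight detectors per ADC. It combines frequency multiplexing [4], [5] with timing from the phase of a sampled bandpass response, a principle due to Pánek [15]. What we add is an error bound that holds for every firing pattern.

Let $w=6.4$ ns and $g(t)=e^{-t^2/2w^2}$. For $j=1,\dots,8$, use
$$h_j(t)=a_0\,g(t)\cos2\pi\nu_jt,\qquad\nu_j=\frac{7.5+j}{w},\qquad a_0=\frac A{8.1}.$$
The carriers run from 1.328 to 2.422 GHz. The sum of $g$ over one stream is below 1.001, so the ADC never clips.

Every eight samples, at times $u\in(3.2\text{ ns})\mathbb Z$, the FPGA forms two sums over the sample times $x$ for each detector:
$$Z_k(u)=\frac{2}{a_0f_sw\sqrt\pi}\sum_x y(x)\,[2(x-u)]^k\,g(x-u)\,e^{-2\pi i\nu_jx},\qquad k=0,1 .$$
Since $g(50\text{ ns})<10^{-13}$, these are finite filters in practice. When $|Z_0|>0.955$, the FPGA reports the solution $\hat t$ of $e^{-2\pi i\nu_j\hat t}=Z_0/|Z_0|$ that is nearest to $u+\operatorname{Re}(Z_1/Z_0)$. It then ignores that detector for 25 ns.

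**Theorem 3.** *Suppose the samples carry independent zero-mean Gaussian errors of standard deviation at most $10^{-3}A$. For every firing pattern, except with probability at most $2\times10^{-6}$ per second of data, each event produces exactly one tag and there are no other tags. The error of each tag is then bounded by a random variable of rms at most 0.53 ps. For the difference of two tags the bound is 1.06 ps.*

*Proof.* Fix a detector $j$ and put $\Gamma(\tau)=e^{-\tau^2/4w^2}$.

*Interference.* Since $f_sw=16$, the frequencies $\pm\nu_{j'}+mf_s-\nu_j$ take each value $l/w$, $l\in\mathbb Z$, exactly once. Each $l$ thus belongs to one detector, and $l=0$ belongs to detector $j$. Apply Poisson summation and evaluate the Gaussian integrals. An event at $t=u+\tau$ contributes to $Z_0$, for each of its detector's values of $l$, a term of modulus $\Gamma(\tau)e^{-\pi^2l^2}$. It contributes the same term times $\tau+2\pi ilw$ to $Z_1$. For $l=0$ the term in $Z_0$ is $\Gamma(\tau)e^{-2\pi i\nu_jt}$.

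In any stream, the $k$th nearest event to $u$ is at least $25(k-1)$ ns away. Therefore
$$\sum\Gamma(\tau)\le1.023,\qquad\sum|\tau|\,\Gamma(\tau)\le6.05\text{ ns},$$
and all events but the nearest contribute at most 0.023 to the first sum. The terms with $l\ne0$ add at most $1.06\times10^{-4}$ to $Z_0$ and 4.9 ps to $Z_1$.

If detector $j$ has an event with $|\tau|\le4$ ns, its other events are at least 46 ns from $u$. They add at most $5\times10^{-6}$ to $Z_0$ and 0.3 ps to $Z_1$. In that case
$$Z_0=\Gamma(\tau)e^{-2\pi i\nu_jt}+I_0+W_0,\qquad Z_1=\tau\,\Gamma(\tau)e^{-2\pi i\nu_jt}+I_1+W_1,$$
where $|I_0|\le1.2\times10^{-4}$, $|I_1|\le5.2$ ps, and $W_0,W_1$ are the noise terms.

*Noise.* Let $\sigma=10^{-3}A$. The same Poisson summation shows that every quadrature of $W_0$ has variance at most
$$s_0^2=\frac{2\sigma^2}{a_0^2f_sw\sqrt\pi}\,(1+2\times10^{-3}),$$
and every quadrature of $W_1-\tau W_0$ has variance at most $(2w^2+\tau^2)s_0^2$. The last factor in $s_0^2$ covers the aliased terms. Numerically, $s_0\le2.16\times10^{-3}$, and the second standard deviation is at most 21.4 ps for $|\tau|\le4$ ns.

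A centered complex Gaussian whose quadratures have standard deviation at most $s$ exceeds $r$ in modulus with probability at most $e^{-r^2/2s^2}$. We require $|W_0|\le0.02$ at every $u$, and $|W_1-\tau W_0|\le180$ ps whenever $|\tau|\le4$ ns. These conditions fail with probability below $5\times10^{-16}$ per evaluation. There are $2.5\times10^9$ evaluations per second, which gives the stated probability. Assume from now on that they hold.

*Detection.* Every event has a grid time within 1.6 ns, where $|Z_0|\ge0.984-0.021>0.955$. If no event of detector $j$ lies within 4 ns of $u$, then $|Z_0|\le0.907+0.023+0.021<0.955$. The 25 ns hold-off covers the rest of the current event and ends before the next one. Each event therefore triggers exactly once, with $|\tau|\le4$ ns, and nothing else triggers.

*Timing.* At a trigger,
$$|Z_1/Z_0-\tau|\le\frac{5.2+0.5+180}{0.955}\text{ ps}<195\text{ ps}.$$
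Also $\operatorname{Re}(Z_0e^{2\pi i\nu_jt})\ge0.886$, so the phase error is below 0.023 rad, or 0.004 cycle. Since $(0.5-0.004)/\nu_8>204$ ps, the correct carrier cycle is selected. Hence
$$|\hat t-t|\le\frac{1.2\times10^{-4}+\max_u|\operatorname{Im}(W_0(u)e^{2\pi i\nu_jt})|}{0.886\cdot2\pi\nu_1}.$$
The maximum runs over at most three grid times, so its rms is at most $\sqrt3\,s_0$. The right side then has rms below 0.53 ps. The triangle inequality gives the bound for two tags. ∎

## V. Discussion and Outlook

The table summarizes the results for a ZCU216 board with 50 ns detector dead time.

| Readout | Detectors per ADC | Per board | Basis |
|---|---|---|---|
| Xie et al. [1] | 1 | up to 16 | 3.2 ps, measured on two inputs |
| Theorem 3 | 8 | 128 | below 1.1 ps, in the stated noise model |
| Any alias-free linear demultiplexer | at most 31 | at most 504 | Theorem 1(b) |
| Shared bands, $G=2$ | 42 | 672 | Theorem 2 |
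| Shared bands, $G=62$ | **62** | **992** | optimal, Theorem 1(a) |

The shared-band front end doubles what linear demultiplexing can achieve on one input, and no alias-free front end does better. When pulse heights vary, even aliasing cannot take a single input beyond 62 detectors, by Theorem 1(c).

These statements have limits. We performed no experiment, and we claim no improvement in the coincidence-to-accidental ratio or visibility of the source in [1]. The count of 62 is a limit for high converter resolution, and we do not claim that the present ADC reaches it. It also assumes a DC-coupled input. Without one, the first group needs a second slot, which costs one detector per ADC.

Theorem 3 assumes a 57 dB signal-to-noise ratio for a full-scale sine wave and calibrated filters. It leaves out the jitter of the clock, discriminators and detectors. Its 1.1 ps is thus a bound on converter noise and crosstalk, while the 3.2 ps of [1] is a measurement of real hardware. Under these assumptions the board cost per detector falls by a further factor of eight, before the cost of the filters.

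The next step is to build the eight-detector front end and measure it with an entangled photon-pair source. Three theoretical questions remain open: the least dynamic range needed near the maximum count, a fast decoder for $G>1$, and whether deliberate aliasing helps when all pulses are identical.
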